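\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SP}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\mathcal L}
\newcommand{\Ha}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\Per}{\mathcal P}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Non-local functionals, total variation, and a gap in the Gamma-limit
\footnote{{\bf 2020 Mathematics Subject Classification}: 26B30, 49J45
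\hfill\break {\it Keywords\,}: Total variation, non-local functional,
Gamma-convergence, cell formula, slicing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of magnitude, in all dimensions and for all $\gamma>0$, of
the constant in the $L^1$ $\Gamma$-limit of the Brezis--Seeger--Van Schaftingen--Yung
approximations of the total variation. On the line, the $\Gamma$-limit is strictly
smaller than the relaxation of the pointwise limit whenever $\gamma\ge5/4$, and
their ratio is of order $1/\log\gamma$. In higher dimensions the ratio tends to $1$
as $\gamma\to\infty$. In every dimension it tends to $1$ as $\gamma\to0$.
\end{abstract}

\section{Introduction}

Fix $n\in\N$ and $\gamma>0$. For an open set $\Om\subset\R^n$, a measurable function
$u\colon\Om\to\R$ and $\lambda>0$, put
\begin{gather*}
\nu_\gamma(A):=\iint_A|x-y|^{\gamma-n}\id y\id x,\qquad A\subset\R^n\times\R^n,\\
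E_{\gamma,\lambda}(u,\Om):=\{(x,y)\in\Om\times\Om\colon |u(x)-u(y)|>\lambda|x-y|^{1+\gamma}\},\\
F_{\gamma,\lambda}(u,\Om):=\lambda\,\nu_\gamma(E_{\gamma,\lambda}(u,\Om)).
\end{gather*}
These functionals come from \cite{BVSY} when $\gamma=n$, and from \cite{BSSY} in general.
Write $C_n:=\int_{\SP^{n-1}}|\sigma_1|\id\Ha^{n-1}(\sigma)$.
Picenni \cite{Pic} proved that if $Du$ is a finite measure without Cantor part, then
$F_{\gamma,\lambda}(u,\R^n)$ converges as $\lambda\to\infty$ to
\begin{equation}\label{eq:AS}
\frac{C_n}{\gamma}|D^au|(\R^n)+\frac{C_n}{\gamma+1}|D^su|(\R^n).
\end{equation}
Here $D^au$ and $D^su$ are the absolutely continuous and singular parts of $Du$.
Building on \cite{Lah}, Lahti and Li \cite{LL} showed that \eqref{eq:AS} is the
$\Gamma$-limit with respect to area-strict convergence. They also noted that the
$\Gamma$-limit with respect to $L^1_{\loc}$-convergence cannot exceed
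$\frac{C_n}{\gamma+1}|Du|(\R^n)$, which is the relaxation of \eqref{eq:AS}.

We are concerned with what happens when the assumption of area-strict convergence is
dropped. Let $Q:=(0,1)^n$ and define
\begin{equation}\label{eq:kappa}
\kappa_n(\gamma):=\frac{\gamma+1}{C_n}\inf\Big\{\liminf_{j\to\infty}F_{\gamma,\lambda_j}(u_j,Q)\colon
\lambda_j\to\infty,\ u_j\to x_1\text{ in }L^1(Q)\Big\}.
\end{equation}
Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ1,LYYYZ2} recently proved that
$F_{\gamma,\lambda}(\cdot,\Om)$ $\Gamma$-converges as $\lambda\to\infty$ to
\begin{equation}\label{eq:limit}
\kappa_n(\gamma)\,\frac{C_n}{\gamma+1}\,|Du|(\Om).
\end{equation}
This holds in $L^1_{\loc}$ if $\Om=\R^n$, and in $L^1(\Om)$ if $\Om$ is a bounded
Lipschitz domain. Their proof does not evaluate the constant. The best known bounds are
\begin{equation}\label{eq:GP}
\frac{(\gamma+1)\log2}{2^{\gamma+1}-1}\le\kappa_n(\gamma)\le1,
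\end{equation}
the lower one being due to Gobbino and Picenni \cite[Theorem 1.1]{GP}.
They asked whether $\kappa_n(\gamma)=1$, or whether there is a gap, as there is for
$\gamma=-1$ and $\lambda\to0$ by \cite{Ngu,AGMP}. The question is recorded as open in
\cite[Section 1.1]{Pic2}.

Our main result shows that a gap does occur.

\begin{theorem}\label{thm:main}
For all $\gamma>0$ we have $\kappa_1(\gamma)\le\kappa_2(\gamma)\le\dots\le1$.
There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item[\rm(i)] $\kappa_1(\gamma)<1$ for every $\gamma\ge5/4$, and
\[
\frac{c}{1+\log\gamma}\le\kappa_1(\gamma)\le\frac{1.28}{1+\log\gamma}
\qquad\text{for every }\gamma\ge1.
\]
\item[\rm(ii)] $\kappa_n(\gamma)\ge1-C\gamma^{-1/4}$ for every $n\ge2$ and $\gamma>0$.
\item[\rm(iii)] $\displaystyle\kappa_n(\gamma)\ge\frac{1-\gamma}{2^\gamma(1+\gamma)}$
for every $n\ge1$ and $0<\gamma<1$.
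\end{enumerate}
\end{theorem}

The two sides of \eqref{eq:GP} differ by a factor that is exponential in $\gamma$.
Theorem \ref{thm:main}, with \eqref{eq:GP} for bounded $\gamma$, reduces this to an
absolute constant. The coefficient of $|Du|(\Om)$ in \eqref{eq:limit} is comparable to
\[
\frac1{(\gamma+1)\log(\gamma+2)}\quad\text{if }n=1,
\qquad\qquad
\frac{C_n}{\gamma+1}\quad\text{if }n\ge2,
\]
uniformly in $\gamma$ and $n$. In particular $\kappa_n(\gamma)$ depends on $n$.
So slicing by lines, which yields the sharp constants in \cite{AGMP,Pic,LL}, does not
yield the sharp constant here. In the original case $\gamma=n$, part (ii) shows that
the coefficient is asymptotic to $C_n/(n+1)$ as $n\to\infty$. We do not obtain the
exact value of $\kappa_n(\gamma)$; see Remark \ref{rmk:open}.

The gap is produced by a sawtooth function whose period matches the range of the
interaction. For the lower bounds in (i) and (ii) we pass from small to large scales,
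as in the dyadic argument of \cite{GP}. However, we take steps of relative size at
most about $1/\gamma$ and keep track of a signed, truncated difference quotient. In the
plane, the curvature of the circle rules out the resonance that the sawtooth exploits.
Part (iii) rests on a covering argument. All proofs concern \eqref{eq:kappa} directly;
the results of \cite{LYYYZ1,LYYYZ2} serve only to restate them in the form
\eqref{eq:limit}.

\section{Definitions}

\subsection{Basic notation}

We write $q:=\gamma+1$ and $\Delta_\xi v(x):=v(x+\xi)-v(x)$. Lebesgue measure is
$\Le^n$, and $\mathrm d\sigma$ is surface measure on $\SP^{n-1}$; note that $C_1=2$.
The letter $C$ denotes an absolute constant that may change from line to line.

Truncating $u$ does not increase $F_{\gamma,\lambda}(u,\Om)$. If $R$ is orthogonal,
$a,r>0$ and $u(x_0+rRx)=arw(x)+b$, then
\[
F_{\gamma,\lambda}(u,x_0+rRQ)=ar^nF_{\gamma,\lambda r^\gamma/a}(w,Q).
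\]
Suppose that $U\subset\R^n$ is open and bounded, $\ell$ is affine, $u_j\to\ell$ in
$L^1(U)$ and $\lambda_j\to\infty$. Packing $U$ with disjoint cubes that have an edge
parallel to $\nabla\ell$, we get from \eqref{eq:kappa} that
\begin{equation}\label{eq:affine}
\liminf_{j\to\infty}F_{\gamma,\lambda_j}(u_j,U)\ge\kappa_n(\gamma)\frac{C_n}q|\nabla\ell|\,\Le^n(U).
\end{equation}

\subsection{A periodic cell formula}

For $p>0$, let $\Per_p$ be the class of Borel functions $v\colon\R^n\to\R$ such that
$v-px_1$ is bounded and $\Z^n$-periodic. For $v\in\Per_p$ and $h,s>0$ define
\begin{gather*}
m(h,s):=\frac1{C_n}\int_{\SP^{n-1}}\Le^n(\{x\in Q\colon|\Delta_{h\sigma}v(x)|>s\})\id\sigma,\\
\En(v):=\frac q{C_n}\nu_\gamma\big(E_{\gamma,1}(v,\R^n)\cap(Q\times\R^n)\big)
=q\int_0^\infty m(h,h^q)h^{\gamma-1}\id h.
\end{gather*}
This is finite, because $m(h,h^q)$ is bounded and vanishes for large $h$. When $n=1$,
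$m(h,s)$ is the measure of $\{x\in(0,1)\colon|\Delta_hv(x)|>s\}$. We often use the form
\begin{equation}\label{eq:f}
\En(v)=\int_\R f(\tau)\id\tau,\qquad
f(\tau):=\frac sh\,m(h,s)\quad\text{with }(h,s)=(e^{\tau/q},e^\tau).
\end{equation}

A boundary modification similar to the one in the next proof is carried out with
cutoff functions in \cite[Section 3.1]{LYYYZ1}.

\begin{lemma}\label{lem:periodic}
We have $\kappa_n(\gamma)=\inf\{\En(v)/p\colon p>0,\ v\in\Per_p\}$.
\end{lemma}

\begin{proof}
Given $v\in\Per_p$, let $u_j(x):=v(jx)/(pj)$ and $\lambda_j:=j^\gamma/p$. Then
$u_j\to x_1$ uniformly, and
\[
F_{\gamma,\lambda_j}(u_j,Q)=\frac{1}{pj^n}\,\nu_\gamma(E_{\gamma,1}(v,jQ))\le\frac{C_n}q\,\frac{\En(v)}p.
\]
Hence $\kappa_n(\gamma)$ is at most the infimum.

For the converse, take $u_j,\lambda_j$ as in \eqref{eq:kappa}. We may assume that
$0\le u_j\le1$. Fix $0<\eps<1/6$ and put $Q_t:=(t,1-t)^n$. For $t\in(\eps,2\eps)$, let
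$w=u_j$ on $Q_t$ and $w=x_1$ on $[0,1)^n\setminus Q_t$, and extend $w-x_1$
periodically. Write $\lambda=\lambda_j$.

Consider $(x,y)\in E_{\gamma,\lambda}(w,\R^n)$ with $x\in Q$, and let $h:=|x-y|$.
Since $\lambda h^q<h+2$, we have $h<\eps$ once $j$ is large. Then one of the following
holds:
\begin{enumerate}
\item[(a)] $x,y\in Q_t$, and so $(x,y)\in E_{\gamma,\lambda}(u_j,Q)$;
\item[(b)] $x\notin Q_{3\eps}$ and $\lambda h^\gamma<2$;
\item[(c)] exactly one point $z\in\{x,y\}$ lies in $Q_t$, and $\lambda h^q<2|u_j(z)-z_1|$.
\end{enumerate}
Let $\omega:=\Ha^{n-1}(\SP^{n-1})$. The $\lambda\nu_\gamma$-measure of the pairs in (b)
is at most $12n\omega\eps/\gamma$. A given pair has exactly one point in $Q_t$ only
for $t$ in an interval of length at most $h$. So the average over $t\in(\eps,2\eps)$
of the $\lambda\nu_\gamma$-measure of the pairs in (c) is at most
\[
\frac{2\lambda\omega}\eps\int_Q\int_{\{h>0\colon\lambda h^q<2|u_j(z)-z_1|\}}h^\gamma\id h\id z
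=\frac{4\omega}{q\eps}\|u_j-x_1\|_{L^1(Q)}.
\]
For a suitable $t$, the function $v:=w/\lambda\in\Per_{1/\lambda}$ therefore satisfies
\[
\frac{C_n}q\,\lambda\En(v)\le F_{\gamma,\lambda_j}(u_j,Q)+\frac{12n\omega\eps}\gamma
+\frac{4\omega}{q\eps}\|u_j-x_1\|_{L^1(Q)}.
\]
Let $j\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Truncated slopes}

Let $\chi\colon\R\to\R$ be odd, bounded and Lipschitz, with $\chi(t)=t$ on $[-1,1]$.
Suppose that $|\chi(t)-t\chi'(t)|\le L$ for a.e.\ $t$. For $v\in\Per_p$ define
\[
M(h,s):=\frac{s}{C_nh}\int_{\SP^{n-1}}\sgn(\sigma_1)\int_Q
\chi\Big(\frac{\Delta_{h\sigma}v(x)}s\Big)\id x\id\sigma.
\]
The derivative of $s\chi(a/s)$ with respect to $s$ is bounded by $L$, and it vanishes
when $s>|a|$. Hence
\begin{equation}\label{eq:s step}
|M(h,s')-M(h,s)|\le L\,\frac{s'-s}h\,m(h,s)\qquad\text{for }s<s'.
\end{equation}
Let $(h_j)_{j\in\Z}$ be an increasing geometric sequence, and let $s_j$ be a fixed
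positive multiple of $h_j^q$. As $j\to-\infty$ we have $M(h_j,s_j)=O(s_j/h_j)\to0$.
For large $j$ the argument of $\chi$ lies in $[-1,1]$. Since
$\int_Q\Delta_\xi v\id x=p\xi_1$, we then have $M(h_j,s_j)=p$. Thus
\begin{equation}\label{eq:telescope}
p\le\sum_{j\in\Z}|M(h_{j+1},s_{j+1})-M(h_j,s_j)|.
\end{equation}

\section{Lower bound}

In this section we prove the lower bounds in Theorem \ref{thm:main}, starting with
the case $n=1$.

\subsection{One dimension, small $\gamma$}

The next proof discards the points that are in conflict with a large fraction of some
one-sided neighbourhood. This idea comes from algorithms that test or estimate the
distance of a sequence from monotonicity \cite{EKKRV,ACCL}.

\begin{proposition}\label{prop:small}
If $0<\gamma<1$, then $\kappa_1(\gamma)\ge\dfrac{1-\gamma}{2^\gamma(1+\gamma)}$.
\end{proposition}

\begin{proof}
Let $v\in\Per_p$. Call a pair $x<y$ \emph{bad} if $|v(y)-v(x)|>(y-x)^q$. The lengths
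of bad pairs are bounded. Let $A_x(h)$ be the fraction of points $z\in(x,x+h)$ for
which $(x,z)$ is bad. Let $B_y(h)$ be the fraction of points $z\in(y-h,y)$ for which
$(z,y)$ is bad. If $(x,y)$ is bad and $x<z<y$, then $(x,z)$ or $(z,y)$ is bad, because
$h\mapsto h^q$ is superadditive. Therefore
\begin{equation}\label{eq:cotransitive}
A_x(y-x)+B_y(y-x)\ge1\qquad\text{for every bad pair }(x,y).
\end{equation}
For $0<\alpha<1$ define, with the convention $\sup\emptyset=0$,
\[
a_\alpha(x):=\sup\{h>0\colon A_x(h)\ge\alpha\},\qquad
b_\alpha(x):=\sup\{h>0\colon B_x(h)\ge1-\alpha\},
\]
and let $\rho_\alpha:=\max\{a_\alpha,b_\alpha\}$. This is a bounded periodic Borel
function. By \eqref{eq:cotransitive},
\begin{equation}\label{eq:good}
(x,y)\text{ is not bad if }y-x>\max\{\rho_\alpha(x),\rho_\alpha(y)\}.
\end{equation}

We first estimate $\rho_\alpha$ on average. Fix $x$, and let $\beta_x(h)$ be $1$ if
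$(x,x+h)$ is bad and $0$ otherwise. Then $A_x(h)=\frac1h\int_0^h\beta_x$ tends to $0$
as $h\to\infty$, and $A_x'=(\beta_x-A_x)/h$ a.e. The negative part of $A_x'$ is thus
$(1-\beta_x)A_x/h$. For $r>0$ we get
\[
\Le^1(\{\alpha\colon a_\alpha(x)>r\})\le\sup_{h>r}A_x(h)
\le\int_r^\infty\frac{(1-\beta_x(h))A_x(h)}h\id h.
\]
Multiply by $\gamma r^{\gamma-1}$ and integrate in $r$. Since $\gamma<1$, Fubini's
theorem gives
$\int_0^\infty h^{\gamma-1}A_x\id h=\frac1{1-\gamma}\int_0^\infty h^{\gamma-1}\beta_x\id h$.
Hence
\[
\int_0^1a_\alpha(x)^\gamma\id\alpha
\le\int_0^\infty h^{\gamma-1}\beta_x(h)\Big(\frac1{1-\gamma}-A_x(h)\Big)\id h.
\]
The symmetric estimate holds for $b_\alpha(y)$. We integrate both over a period,
substitute $y=x+h$ in the second, and use \eqref{eq:cotransitive} to obtain
\[
\int_0^1\int_0^1\rho_\alpha(x)^\gamma\id x\id\alpha
\le\Big(\frac2{1-\gamma}-1\Big)\int_0^1\int_0^\infty h^{\gamma-1}\beta_x(h)\id h\id x
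=\frac{\En(v)}{1-\gamma}.
\]
Fix $\alpha$ such that $\int_0^1\rho_\alpha^\gamma\id x\le\En(v)/(1-\gamma)$.

Let $\eps>0$ and $N\in\N$. The function
$\rho:=\eps(\lfloor\rho_\alpha/\eps\rfloor+1)$ takes finitely many values, and
$\rho_\alpha<\rho\le\rho_\alpha+\eps$. We select points of $[0,N]$ one at a time.
A point $z$ is eligible if its distance from each point already selected is at least
$\rho(z)$. At each step we select an eligible point at which $\rho$ is smallest.
Since $\rho\ge\eps$, the process stops. Label the selected points $z_0<\dots<z_k$.

The set of eligible points shrinks at each step, so the selected values of $\rho$ do
not decrease in time. Consequently
$g_i:=z_i-z_{i-1}\ge\max\{\rho(z_{i-1}),\rho(z_i)\}$, and \eqref{eq:good} gives
$v(z_i)-v(z_{i-1})\le g_i^q$. When the process has stopped, every $z\in[0,N]$ is at
distance less than $\rho(z)$ from $\{z_0,\dots,z_k\}$. So $z_0$ and $N-z_k$ are bounded
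independently of $N$, and
\[
\int_{z_{i-1}}^{z_i}\rho^\gamma\id z\ge2\int_0^{g_i/2}r^\gamma\id r=\frac{g_i^q}{2^\gamma q}.
\]
It follows that
\[
pN-O(1)\le v(z_k)-v(z_0)\le\sum_{i=1}^kg_i^q\le2^\gamma qN\int_0^1\rho^\gamma\id z.
\]
Letting $N\to\infty$ and then $\eps\to0$, we get $p\le2^\gamma q\,\En(v)/(1-\gamma)$.
Lemma \ref{lem:periodic} completes the proof.
\end{proof}

\subsection{One dimension, large $\gamma$}

\begin{proposition}\label{prop:log}
There is an absolute constant $c>0$ such that $\kappa_1(\gamma)\ge c/(1+\log\gamma)$
for all $\gamma\ge1$.
\end{proposition}

\begin{proof}
By \eqref{eq:GP} we may assume that $q\ge10$. Let $v\in\Per_p$. Put
$T_s(a):=\max\{-s,\min\{a,s\}\}$ and take $\chi=T_1$. Then $L=1$ and
\[
M(h,s)=\frac1h\int_0^1T_s(\Delta_hv)\id x.
\]
Let $K:=\lceil q\rceil$ and $\delta:=q\log(1+1/K)\in[1/3,1]$. By \eqref{eq:f} we can
choose $\tau_0$ so that the points $\tau_j:=\tau_0+j\delta$ satisfy
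\begin{equation}\label{eq:choice}
\sum_{j\in\Z}f(\tau_j)\le3\En(v).
\end{equation}
Define
\[
h_j:=e^{\tau_j/q},\qquad s_j:=2h_{j+1}^q,\qquad I_j:=(\tau_j-\log K-8,\ \tau_j+2).
\]
Fix $j$, and abbreviate $h:=h_j$, $h':=h_{j+1}$, $s:=s_j$ and $\eta:=h'-h=h/K$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:short}
t\,m(\eta,t)\le Ch\int_{\log t-8}^{\log t}f(\tau)\id\tau\qquad\text{for }s/K\le t\le s.
\end{equation}
Let $H:=(t/2)^{1/q}$. Since $K\le2^q$, we have $h'/2\le H\le h'$, and so
$\eta\le2H/q$. Thus every $r\in(H-2\eta,H)$ is positive and satisfies
$e^{-8}t\le r^q\le t/2$. The identity
$\Delta_\eta v(x)=\Delta_{r+\eta}v(x)-\Delta_rv(x+\eta)$ gives
\[
m(\eta,t)\le m(r+\eta,t/2)+m(r,t/2).
\]
Integrating over $r\in(H-2\eta,H-\eta)$ and substituting $r=e^{\tau/q}$, we obtain
\[
\eta\,m(\eta,t)\le\int_{H-2\eta}^Hm(r,r^q)\id r
\le\frac{CH^2}{qt}\int_{\log t-8}^{\log t}f(\tau)\id\tau.
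\]
As $H^2/(q\eta)\le Ch$, this proves \eqref{eq:short}.

\emph{Step 2.} We compare the scales $h$ and $\eta$. For real $b_1,\dots,b_K$ we have
\[
\Big|T_s\Big(\sum_ib_i\Big)-\sum_iT_s(b_i)\Big|\le3\sum_{i\colon|b_i|>s/K}\min\{|b_i|,s\}.
\]
Indeed, the terms with $|b_i|\le s/K$ have a sum in $[-s,s]$. Adding a further term
$b_i$ to the argument changes the value of $T_s$ by at most $\min\{|b_i|,2s\}$.
Apply this with $b_i=\Delta_\eta v(x+(i-1)\eta)$ and integrate over $x\in(0,1)$.
Together with \eqref{eq:short}, this gives
\begin{equation}\label{eq:compare}
\eta\,|M(h,s)-M(\eta,s)|\le3\Big(\frac sK\,m\Big(\eta,\frac sK\Big)+\int_{s/K}^sm(\eta,t)\id t\Big)
\le Ch\int_{I_j}f\id\tau.
\end{equation}

\emph{Step 3.} We compare the scales $h$ and $h'$. The quantity
\[
T_s(\Delta_{h'}v(x))-T_s(\Delta_hv(x))-T_s(\Delta_\eta v(x+h))
\]
is bounded by $3s$ in absolute value. It vanishes if $|\Delta_hv(x)|$ and
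$|\Delta_{h'}v(x)|$ are both at most $s/2$. Since $h^q\le h'^q=s/2\le eh^q$, we get
\[
|h'M(h',s)-hM(h,s)-\eta M(\eta,s)|\le Ch\big(f(\tau_j)+f(\tau_{j+1})\big).
\]
Using $h'=h+\eta$ and \eqref{eq:compare}, we deduce that
\[
|M(h',s)-M(h,s)|\le C\Big(f(\tau_j)+f(\tau_{j+1})+\int_{I_j}f\id\tau\Big).
\]

Finally, \eqref{eq:s step} gives $|M(h',s_{j+1})-M(h',s_j)|\le Cf(\tau_{j+1})$. No point
lies in more than $C\log K$ of the intervals $I_j$. Hence \eqref{eq:telescope} and
\eqref{eq:choice} yield $p\le C(\log K)\En(v)$, and we conclude by Lemma
\ref{lem:periodic}.
\end{proof}

\subsection{Higher dimensions}

Slicing reduces the problem to the plane.

\begin{lemma}\label{lem:slicing}
If $1\le k<n$, then $\kappa_k(\gamma)\le\kappa_n(\gamma)$.
\end{lemma}

\begin{proof}
Let $\mathrm dV$ be the invariant probability measure on the $k$-dimensional subspaces
$V\subset\R^n$, and let $\beta:=\Ha^{k-1}(\SP^{k-1})/\Ha^{n-1}(\SP^{n-1})$. For Borel
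functions $\psi\ge0$, rotation invariance gives
\begin{equation}\label{eq:grassmann}
\int\int_{V\cap\SP^{n-1}}\psi\id\Ha^{k-1}\id V=\beta\int_{\SP^{n-1}}\psi\id\sigma.
\end{equation}
Writing $y-x$ in polar coordinates and using Fubini's theorem, we obtain
\[
\beta F_{\gamma,\lambda}(u,Q)=\int\int_{V^\perp}F_{\gamma,\lambda}(u,Q\cap(z+V))\id z\id V,
\]
where the functional on the right is the $k$-dimensional one.

Take $u_j,\lambda_j$ as in \eqref{eq:kappa}. Pass to a subsequence along which the
lower limit is a limit and $\sum_j\|u_j-x_1\|_{L^1(Q)}<\infty$. For each $V$ and
a.e.\ $z\in V^\perp$ we then have $u_j\to x_1$ in $L^1(Q\cap(z+V))$. Let $\pi_V$ be the
orthogonal projection onto $V$. By Fatou's lemma and \eqref{eq:affine},
\[
\beta\lim_{j\to\infty}F_{\gamma,\lambda_j}(u_j,Q)
\ge\frac{\kappa_k(\gamma)}q\int C_k|\pi_Ve_1|\id V=\frac{\kappa_k(\gamma)}q\,\beta C_n.
\]
The equality is \eqref{eq:grassmann} with $\psi(\sigma)=|\sigma_1|$.
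\end{proof}

For the rest of this section, $n=2$ and $v\in\Per_p$. Define
\begin{align*}
G(h,s)&:=\int_{\SP^1}\int_Q\min\Big\{1,\frac{|\Delta_{h\sigma}v|^2}{s^2}\Big\}\id x\id\sigma,\\
S(h,s)&:=\frac1h\int_{\SP^1}\sgn(\sigma_1)\int_Q\sin\Big(\frac{\Delta_{h\sigma}v}s\Big)\id x\id\sigma.
\end{align*}
Note that $G$ is nonincreasing in $s$. The next lemma is where the dimension matters.

\begin{lemma}\label{lem:fourier}
For all $h,h',s>0$ and $1\le\theta\le2$ we have
\begin{gather}
G(h,s)\le C\max\{1,h/h'\}^2\,G(h',s),\label{eq:G}\\
|S(\theta h,s)-S(h,s)|\le C\sqrt{\theta-1}\,\frac{G(h,s)}h.\label{eq:S}
\end{gather}
\end{lemma}

\begin{proof}
Let $c_k$, $k\in\Z^2$, be the Fourier coefficients of the periodic function
$e^{i(v-px_1)/s}$, and let $\eta_k:=2\pi k+pe_1/s$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\int_Qe^{i\Delta_\xi v/s}\id x=\sum_k|c_k|^2e^{i\eta_k\cdot\xi},\qquad\sum_k|c_k|^2=1.
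\end{equation}
Put $D(h,s):=\sum_k|c_k|^2\min\{1,h^2|\eta_k|^2\}$. Clearly
$D(h,s)\le\max\{1,h/h'\}^2D(h',s)$.

The function $\xi\mapsto\int_{\SP^1}(1-\cos(\xi\cdot\sigma))\id\sigma$ is continuous
and positive for $\xi\neq0$. It is comparable to $|\xi|^2$ near the origin and tends
to $2\pi$ at infinity. So it is comparable to $\min\{1,|\xi|^2\}$. By
\eqref{eq:parseval}, $D(h,s)$ is therefore comparable to
$\int_{\SP^1}\int_Q(1-\cos(\Delta_{h\sigma}v/s))\id x\id\sigma$. Since
\[
1-\cos t\le2\min\{1,t^2\}\le C\int_0^1(1-\cos\omega t)\id\omega,
\]
we get
\[
D(h,s)\le CG(h,s)\qquad\text{and}\qquad G(h,s)\le C\int_0^1D(h,s/\omega)\id\omega.
\]
These inequalities and $G(h',s/\omega)\le G(h',s)$ for $\omega\le1$ imply \eqref{eq:G}.

Next, \eqref{eq:parseval} gives
\[
S(h,s)=\frac1h\sum_k|c_k|^2\Phi(h\eta_k),\qquad
\Phi(\xi):=2\int_{\SP^1\cap\{\sigma_1>0\}}\sin(\xi\cdot\sigma)\id\sigma.
\]
As $D\le CG$, it suffices to show that
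\begin{equation}\label{eq:multiplier}
|\theta^{-1}\Phi(\theta\xi)-\Phi(\xi)|\le C\sqrt{\theta-1}\,\min\{1,|\xi|^2\}.
\end{equation}
The derivative of $\theta^{-1}\Phi(\theta\xi)$ with respect to $\theta$ is
$\theta^{-2}\Psi(\theta\xi)$, where $\Psi(\xi):=\xi\cdot\nabla\Phi(\xi)-\Phi(\xi)$.
From $|t\cos t-\sin t|\le|t|^3$ we get $|\Psi(\xi)|\le C|\xi|^3$. This proves
\eqref{eq:multiplier} for $|\xi|\le1$.

Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} gives
\[
\Big|\int_Je^{iT\cos\varphi}\psi(\varphi)\id\varphi\Big|\le CT^{-1/2}\|\psi\|_{C^1}
\]
for $T\ge1$ and any interval $J$ of length $\pi$. Taking $\psi=1$ and $\psi=\cos$, we
find that $|\Phi(\xi)|\le C|\xi|^{-1/2}$ and $|\Psi(\xi)|\le C|\xi|^{1/2}$ for
$|\xi|\ge1$. For such $\xi$ the left side of \eqref{eq:multiplier} is at most
\[
C\min\{|\xi|^{-1/2},(\theta-1)|\xi|^{1/2}\}\le C\sqrt{\theta-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:g}
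Let $q\ge4$, and put $g(\tau):=\frac shG(h,s)$ with $(h,s)=(e^{\tau/q},e^\tau)$. Then
$\int_\R g\id\tau\le C\En(v)$.
\end{lemma}

\begin{proof}
Let $0<\vartheta<1$, $s':=\vartheta s$ and $h':=\vartheta^{1/q}h$. Apply \eqref{eq:G},
and then distinguish the cases $|\Delta_{h'\sigma}v|\le s'$ and
$|\Delta_{h'\sigma}v|>s'$. This gives
\[
G(h,s)\le C\vartheta^{-2/q}G(h',s)\le C\vartheta^{-2/q}\big(\vartheta^2G(h',s')+m(h',s')\big).
\]
Multiplying by $s/h=\vartheta^{-1+1/q}s'/h'$, we get
\[
g(\tau)\le C\vartheta^{3/4}g(\tau+\log\vartheta)+C\vartheta^{-5/4}f(\tau+\log\vartheta).
\]
Choose the absolute constant $\vartheta$ so that $C\vartheta^{3/4}\le1/2$. Since
$g(\tau)\le2\pi e^{\gamma\tau/q}$, the function $g$ is integrable on every half-line
$(-\infty,T)$. Integrate over it, absorb the first term on the right, and let
$T\to\infty$.
\end{proof}

\begin{proposition}\label{prop:plane}
We have $\kappa_2(\gamma)\ge1-C\gamma^{-1/4}$ for all $\gamma>0$.
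\end{proposition}

\begin{proof}
We may assume that $q\ge4$. Let $\delta:=q^{-1/4}$ and
\[
\chi(t):=\frac1{2\delta}\int_{t-\delta}^{t+\delta}\max\{-1-\delta,\min\{r,1+\delta\}\}\id r.
\]
Then $\chi$ is odd, $\chi(t)=t$ on $[-1,1]$, and on $[0,\infty)$ it is concave,
nondecreasing and at most $1+\delta$. So we can take $L=1+\delta$. The identity
$\frac2\pi\int_0^\infty\omega^{-2}\sin(a\omega)\sin(r\omega)\id\omega=\min\{a,r\}$,
valid for $a,r>0$, gives
\[
\chi(t)=\int_0^\infty w(\omega)\sin(\omega t)\id\omega,\qquad
w(\omega):=\frac2\pi\,\frac{\sin((1+\delta)\omega)}{\omega^2}\,\frac{\sin(\delta\omega)}{\delta\omega}.
\]
Here $|w(\omega)|\le C\delta^{-1/2}\min\{\omega^{-1},\omega^{-5/2}\}$. As
$\Delta_{h\sigma}v$ is bounded for fixed $h$, Fubini's theorem yields
\begin{equation}\label{eq:MS}
M(h,s)=\frac s{C_2}\int_0^\infty w(\omega)S(h,s/\omega)\id\omega.
\end{equation}

For $(h,s)=(e^{\tau/q},e^\tau)$, define
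\[
R(\tau):=\frac sh\int_0^\infty|w(\omega)|\,G(h,s/\omega)\id\omega.
\]
By \eqref{eq:G} with $h'=\omega^{-1/q}h$,
\[
R(\tau)\le C\int_0^\infty|w(\omega)|\max\{\omega^{1-1/q},\omega^{1+1/q}\}\,g(\tau-\log\omega)\id\omega.
\]
Since $q\ge4$, the bound on $w$ and Lemma \ref{lem:g} give
\begin{equation}\label{eq:R}
\int_\R R\id\tau\le C\delta^{-1/2}\En(v).
\end{equation}

Now let $\tau_j:=\tau_0+j\delta$, $h_j:=e^{\tau_j/q}$ and $s_j:=e^{\tau_j}$. By
\eqref{eq:s step},
\[
|M(h_j,s_{j+1})-M(h_j,s_j)|\le(1+\delta)(e^\delta-1)f(\tau_j).
\]
Next use \eqref{eq:MS} and \eqref{eq:S} with $\theta=e^{\delta/q}$. Since
$s_j\le s_{j+1}\le es_j$ and $G$ is nonincreasing in $s$, we get
\[
|M(h_{j+1},s_{j+1})-M(h_j,s_{j+1})|\le C\sqrt{\delta/q}\,R(\tau_j).
\]
Insert these two estimates into \eqref{eq:telescope} and average over
$\tau_0\in(0,\delta)$. By \eqref{eq:f} and \eqref{eq:R},
\[
p\le\Big((1+\delta)\frac{e^\delta-1}\delta+\frac C{\delta\sqrt q}\Big)\En(v)\le(1+Cq^{-1/4})\En(v).
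\]
The claim follows from Lemma \ref{lem:periodic}.
\end{proof}

\section{Upper bound}

The known bound $\kappa_n(\gamma)\le1$ comes from a staircase. Indeed, for
$v=\frac12\lfloor x_1\rfloor\in\Per_{1/2}$ we have $m(h,h^q)=h$ if $h^q<1/2$, and
$m(h,h^q)=0$ otherwise. Thus $\En(v)=1/2$.

On the line one can do better with a steep function that drops at regular intervals.
Pairs within one period are expensive, but for most other pairs the drops compensate
for the slope.

\begin{theorem}\label{thm:upper}
Let $\gamma\ge1$, and let $y>0$ be the solution of $y+qy^{1/q}=\gamma$. Then
\[
\kappa_1(\gamma)\le\frac{1+y}{1+\log\gamma}\le\frac{1.28}{1+\log\gamma}.
\]
Moreover, $\kappa_1(\gamma)<1$ if $\gamma\ge5/4$.
\end{theorem}

\begin{proof}
Define
\[
a:=\frac q\gamma\,\gamma^{1/q},\qquad v(x):=ax-\lfloor x\rfloor.
\]
Since $q\gamma^{1/q}\ge q+\log\gamma$, we have $v\in\Per_p$ with
\begin{equation}\label{eq:slope}
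p=a-1\ge\frac{1+\log\gamma}\gamma>0.
\end{equation}
The line $h\mapsto ah-1$ is tangent to the convex function $h\mapsto h^q$ at
$h=\gamma^{-1/q}$. Therefore
\begin{equation}\label{eq:tangent}
ah-1\le h^q\qquad\text{for all }h>0.
\end{equation}

Let $x\in(0,1)$ and $h>0$. Then $\Delta_hv(x)=ah-k$, where $k$ is the number of
integers in $(x,x+h]$. We estimate the contribution to $\En(v)$ of the pairs with
$|ah-k|>h^q$.

If $k=0$, then $h<1$ and $x$ lies in a set of measure $1-h$. These pairs contribute at
most
\[
q\int_0^1(1-h)h^{\gamma-1}\id h=\frac1\gamma.
\]
If $k\ge1$, then by \eqref{eq:tangent} the condition $|ah-k|>h^q$ means that
$k-ah>h^q$. As $k<h+1$ and $a>1$, this forces $h<1$, and hence $k=1$. Thus $x$ lies in
a set of measure $h$, and $h<h_0$, where $h_0^q+ah_0=1$. These pairs contribute
\[
q\int_0^{h_0}h^\gamma\id h=h_0^q.
\]
The number $\gamma h_0^q$ solves the equation that defines $y$. Hence
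$\En(v)\le(1+y)/\gamma$, and the first inequality follows from \eqref{eq:slope} and
Lemma \ref{lem:periodic}.

Since $qy^{1/q}\ge q+\log y$, we have $y+\log y\le-1$. As $0.28+\log0.28>-1$, this
gives $y<0.28$. Because $\log(4/3)>0.28$, it follows that $\kappa_1(\gamma)<1$ for
$\gamma\ge4/3$.

Finally, let $5/4\le\gamma\le4/3$. The function $q\mapsto q(1-5^{-1/q})$ is increasing,
and $5^{-3/7}>1/2$ because $5^3<2^7$. Thus $q(1-5^{-1/q})<7/6<6/5$, that is,
$\frac15+q5^{-1/q}>\gamma$. So $y<1/5<\log(5/4)\le\log\gamma$, and again
$\kappa_1(\gamma)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Lemma \ref{lem:slicing} and the staircase example.
Part (i) follows from Proposition \ref{prop:log} and Theorem \ref{thm:upper}. Parts
(ii) and (iii) follow from Propositions \ref{prop:plane} and \ref{prop:small},
respectively, together with Lemma \ref{lem:slicing}.
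\end{proof}

\begin{remark}
For the sawtooth $v$ above, the functions $u_j(x)=v(jx)/(pj)$ converge to $x$
uniformly, and $|Du_j|((0,1))\to(a+1)/(a-1)$. So the gap is present even for sequences
that are bounded in $\mathrm{BV}$ and converge uniformly. The total variation of $u_j$
does not converge to that of the limit, so there is no conflict with \cite{LL}.
\end{remark}

\begin{remark}\label{rmk:open}
Theorem \ref{thm:main} disproves the identity $\kappa_n(\gamma)=1$ for $n=1$ and
$\gamma\ge5/4$. It confirms the identity only asymptotically in two other regimes:
$\gamma\to0$, and $\gamma\to\infty$ with $n\ge2$. We expect that $\kappa_1(\gamma)=1$
for small $\gamma$, and that $\kappa_n(\gamma)=1$ for all $\gamma$ when $n\ge2$, but we
have not proved either statement. By Lemma \ref{lem:slicing}, it would be enough to
prove the second one for $n=2$.
\end{remark}

\end{document}
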